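\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Iv}{\mathcal{I}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\dm}{\,d\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
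\newcommand{\ov}{\overline}
\newcommand{\rel}{\;\mathrm{mod}\;}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Single-valued periods are integrals of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Dupont expressed the single-valued period of two logarithmic algebraic forms of top degree as an absolutely convergent integral of one form against the conjugate of the other. Such forms represent only one step of the Hodge filtration. We prove that every single-valued period of an $n$-dimensional variety over a number field $k$, in any cohomological degree, is an absolutely convergent integral of this shape in the same dimension, and conversely. We then show that these numbers span exactly the set of Lebesgue integrals over $\CC^{n+1}$, divided by $\pi^{n+1}$, of rational functions with coefficients in $k$. We also prove the limit formula which Brown and Dupont predicted for poles of higher order, and determine the tubular neighbourhoods for which it holds. For forms with common poles, we show that all Laurent coefficients of the analytically regularised integral are single-valued periods.
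\end{abstract}

\maketitle

\section{Introduction}

The periods of Kontsevich and Zagier \cite{KZ} can be introduced in two ways: as convergent integrals of rational functions, or as coefficients of the comparison between de Rham and singular cohomology. The agreement of the two is a basic theorem of the subject \cite{HMS}. Single-valued periods, which give rise to regulators, archimedean heights and single-valued multiple zeta values, are defined cohomologically. Brown and Dupont \cite{BD} showed that some of them are convergent integrals
\begin{equation}\label{eq:basic}
(2\pi i)^{-n}\int_{X(\CC)}\nu\wedge\ov{\omega}\ ,
\end{equation}
where $\nu$ and $\omega$ are algebraic forms of top degree on a variety $X$ of dimension $n$.

In this paper we show that the convergent integrals \eqref{eq:basic} account for all single-valued periods, and for nothing else. One may even restrict to integrals of a single rational function over complex affine space. This gives an elementary definition of single-valued periods.

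\subsection{Framework}
Fix a number field $k\subset\CC$. Varieties over $k$ are reduced and of pure dimension, but need not be connected. Their complex points are taken with respect to the given embedding. We consider triples $(X,A,B)$ satisfying:
\begin{quote}
$(\star)$ \ $X$ is smooth and projective of dimension $n$ over $k$, and $D=A+B$ is a reduced simple normal crossing divisor on $X$.
\end{quote}
Write $H^r(X\backslash B\rel A)$ for the cohomology of $X\backslash B$ relative to $A\backslash(A\cap B)$. Cup product and integration over $X(\CC)$ give a perfect pairing $\langle\ ,\ \rangle$ between this group and $H^{2n-r}(X\backslash A\rel B)$ \cite[Theorem 3.1]{BD}. For classes $\xi,\eta$ in these two groups, with complex coefficients, set
\[
\s(\xi,\eta)=(2\pi i)^{-n}\langle\xi,\ov{\eta}\rangle\ ,
\]
where the bar denotes conjugation of the coefficients in singular cohomology.

Let $\Sv_n(k)$ be the $\QQ$-vector space spanned by the numbers $\s(\xi,\eta)$, where $\dim X\leq n$, the degree $r$ is arbitrary, and $\xi,\eta$ are algebraic de Rham classes defined over $k$. We call its elements \emph{single-valued periods of dimension at most $n$}.

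This agrees with the terminology of \cite{BD}. Indeed, the pairing $(2\pi i)^{-n}\langle\ ,\ \rangle$ is defined over $k$ in de Rham cohomology. In dual bases the numbers $\s(\xi,\eta)$ are therefore the entries of $P^{-1}\ov{P}$, where $P$ is a period matrix. Since $\ov{\s(\xi,\eta)}=\pm\s(\eta,\xi)$, the entries of the matrices $\ov{P}^{-1}P$ span the same space.

\subsection{Convergent integrals}
The main theorem of \cite{BD}, Theorem 1.4 of that paper, takes $r=n$ and global algebraic $n$-forms $\nu,\omega$ with logarithmic poles along $B,A$ respectively. It says that \eqref{eq:basic} converges absolutely and equals $\s([\nu],[\omega])$. The classes of such forms make up the last step $F^n$ of the Hodge filtration. For an elliptic curve, they give one of the four entries of the single-valued period matrix. For the other classes, the formula of \cite[Theorem 3.16]{BD} uses smooth forms which are not algebraic. Our first result removes the restrictions on the degree and on the Hodge filtration, while keeping algebraic forms and absolute convergence.

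\begin{theorem}\label{thm:all}
Let $(X,A,B)$ satisfy $(\star)$. Let $\xi\in H^r_\dR(X\backslash B\rel A)$ and $\eta\in H^{2n-r}_\dR(X\backslash A\rel B)$ be arbitrary. There are finitely many rational $n$-forms $\nu_j,\omega_j$ on $X$, defined over $k(i)$, such that
\[
\s(\xi,\eta)=\sum_j\,(2\pi i)^{-n}\int_{X(\CC)}\nu_j\wedge\ov{\omega_j}
\]
and each integral converges absolutely.
\end{theorem}

The forms $\nu_j,\omega_j$ are allowed to have poles outside $D$, and are not representatives of $\xi,\eta$.

To state the converse, let $\Iv_n(k)$ be the set of values of all absolutely convergent integrals \eqref{eq:basic}, where $X$ is any variety of dimension $n$ over $k$ and $\nu,\omega$ are any rational $n$-forms on $X$ defined over $k$. Taking disjoint unions shows that it is a $\QQ$-vector space. Let $d\mathsf m$ denote Lebesgue measure on $\CC^n$ divided by $\pi^n$, and put
\[
\Lv_n(k)=\Big\{\int_{\CC^n}f\dm\ :\ f\in k(z_1,\ldots,z_n)\ ,\ \int_{\CC^n}|f|\dm<\infty\Big\}\ .
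\]
No complex conjugate appears in these integrands.

\begin{theorem}\label{thm:main}
For every $n\geq0$ we have $\Sv_n(k)=\Iv_n(k)=\Lv_{n+1}(k)$.
\end{theorem}

\begin{example}
The space $\Lv_1(k)$ consists of algebraic numbers. Logarithms are single-valued periods of curves, and so require exactly two variables. For instance (see \S\ref{sec:exlog}),
\[
\log 4=\int_{\CC^2}\frac{z\dm}{(z-1)(2-z)(1-zw)(1+z^2w^2)}\ .
\]
\end{example}

\subsection{Poles of higher order}
One can also keep the given representatives of the classes and regularise the integral. Let $\A^\bullet_X(\log D)$ be the complex of sheaves on $X(\CC)$ generated by smooth forms and by the $dz_j/z_j$, where $z_j$ are local equations of the components of $D$. Set
\[
K^\bullet(B,A)=\bigcup_{b\geq0}\Gamma\big(X(\CC),\A^\bullet_X(\log D)(bB-A)\big)\ .
\]
This complex computes $H^\bullet(X\backslash B\rel A)$. It contains every algebraic $n$-form on $X\backslash B$.

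Let $D_1,\ldots,D_M$ be the irreducible components of $D(\CC)$. A \emph{tube function} for $D_j$ is a smooth function $\mu_j\geq0$ on $X(\CC)$ with zero set $D_j$ and non-degenerate normal Hessian. We call it \emph{Hermitian} if $\mu_j/|z_j|^2$ is smooth and positive for local equations $z_j$ of $D_j$. In other words, it is the squared norm of the canonical section of $\Or(D_j)$ for some smooth Hermitian metric. Put
\[
X_\eps=\{x\in X(\CC)\ :\ \mu_j(x)>\eps_j^2\ \text{ for all } j\}\ .
\]
Brown and Dupont expected the integrals over $X_\eps$ to tend to the single-valued period for suitably shaped tubes \cite[Remark 3.22]{BD}. The next theorem confirms this, and says which shapes are suitable.

\begin{theorem}\label{thm:tubes}
Let $(X,A,B)$ satisfy $(\star)$, and let $\mu_1,\ldots,\mu_M$ be tube functions.
\begin{enumerate}
\item If the $\mu_j$ are Hermitian, then for all closed $\nu\in K^r(B,A)$ and $\omega\in K^{2n-r}(A,B)$,
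\begin{equation}\label{eq:limit}
(2\pi i)^{-n}\int_{X_\eps}\nu\wedge\ov\omega=\s([\nu],[\omega])+O(\eps_1^2+\cdots+\eps_M^2)\ .
\end{equation}
The limit is also the value at $s=0$ of the analytic continuation of the function $(2\pi i)^{-n}\int\mu_1^{s_1}\cdots\mu_M^{s_M}\,\nu\wedge\ov\omega$.
\item Conversely, fix $1\leq r\leq 2n-1$. Suppose that for all such $\nu,\omega$, the left-hand side of \eqref{eq:limit} tends to $\s([\nu],[\omega])$ as $\eps_1=\cdots=\eps_M\to0$. Then the $\mu_j$ are Hermitian.
\item For any Hermitian metric on $X(\CC)$, the squared distance to $D_j$ agrees near $D_j$ with a Hermitian tube function.
\end{enumerate}
\end{theorem}

Expanding $[\nu]$ and $[\omega]$ in Betti bases gives the following extension of \cite[Corollary 1.5]{BD}.

\begin{corollary}[Double copy formula]
In the situation of Theorem \ref{thm:tubes} (1),
\[
\lim_{\eps\to0}\int_{X_\eps}\nu\wedge\ov\omega=\sum_{\gamma,\delta}\langle\gamma^\vee,\delta^\vee\rangle\int_\gamma\nu\ \ov{\int_\delta\omega}\ .
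\]
Here $\gamma$ and $\delta$ run through rational bases of $H_r(X\backslash B\rel A)$ and $H_{2n-r}(X\backslash A\rel B)$, with dual bases $\gamma^\vee$ and $\delta^\vee$.
\end{corollary}

\subsection{Common poles}
If $\nu$ and $\omega$ have a polar component in common, the finite part of \eqref{eq:basic} depends in general on the tubes \cite{FK,Len,Sve}. An algebraic regulator nevertheless produces single-valued periods.

\begin{theorem}\label{thm:laurent}
Let $X$ be smooth and projective of dimension $n\geq1$ over $k$, and let $D$ be a simple normal crossing divisor. Let $\nu,\omega$ be algebraic $n$-forms on $X\backslash D$. Let $u\in\Or(X\backslash D)^\times$ have non-zero order along each common polar component of $\nu$ and $\omega$. Choose Hermitian tube functions, and for small $s\neq0$ put
\[
Z(s)=(2\pi i)^{-n}\int_{X(\CC)}(\mu_1\cdots\mu_M)^\lambda\,|u|^{2s}\,\nu\wedge\ov\omega\ \Big|_{\lambda=0}\ ,
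\]
by analytic continuation from $\Rea\lambda\gg0$. Then $Z(s)$ is well defined, independent of the $\mu_j$, and meromorphic at $s=0$ with a pole of order at most $n$. Its coefficient of $s^l$ lies in $\Sv_{2n+l}(k)$.
\end{theorem}

This applies to any two rational top forms on any variety. One first resolves singularities, and then chooses $u$ whose divisor is the common polar divisor plus a difference of two general very ample divisors, which are added to $D$.

\subsection{Relation to earlier work}
The case of poles of one form which are compensated by zeros of the other is in \cite[Proposition 3.21]{BD}. The logarithmic case was revisited in \cite{DPP}. Principal values go back to Herrera and Lieberman \cite{HL}, and were interpreted cohomologically in \cite{LZ,Zhou} for integrands with only holomorphic poles.

The closest result is due to Budur, Shi and Zuo \cite[Lemma 3.2]{BSZ}. They prove that analytic continuation computes the duality pairing in middle degree, for poles of any order, and even with unitary coefficients of rank one. For $r=n$, the identification of the analytically continued value in Theorem \ref{thm:tubes} (1) is thus theirs, and the inclusion $\Iv_n(k)\subset\Sv_n(k)$ can be deduced from it. We use the same Stokes identity as they do, which goes back to Felder and Kazhdan \cite{FK}.

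To our knowledge, the opposite inclusion, the description by rational functions, and the classification of tubes are new. Theorem \ref{thm:laurent} is a single-valued counterpart of a theorem of Belkale and Brosnan \cite{BB}. For closed string integrals in genus zero, a more precise result is proved in \cite{BD2}.

\subsection{Contents}
In \S\ref{sec:pv} we prove Theorem \ref{thm:tubes}. The main construction is in \S\ref{sec:partition}. Its starting point is that multiplication by a phase $g/\ov g$ preserves both the shape and the convergence of \eqref{eq:basic}, since
\begin{equation}\label{eq:phase}
(g/\ov g)\ \nu\wedge\ov\omega=(g\nu)\wedge\ov{(g^{-1}\omega)}\ .
\end{equation}
We show that finite linear combinations of phases suffice to build partitions of unity. Theorems \ref{thm:all}, \ref{thm:main} and \ref{thm:laurent} are deduced in \S\ref{sec:proofs}, and \S\ref{sec:examples} contains examples.

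\section{Principal values and duality}\label{sec:pv}

\subsection{Forms with poles of arbitrary order}
We use the following result in the logarithmic case.

\begin{theorem}[{\cite[Propositions 3.12 and 3.14]{BD}}]\label{thm:BD}
The global sections of $\A^\bullet_X(\log D)(-A)$ compute $H^\bullet(X\backslash B\rel A)$ with complex coefficients. Let $\nu$ and $\omega$ be closed global sections of $\A^r_X(\log D)(-A)$ and $\A^{2n-r}_X(\log D)(-B)$. Then $\nu\wedge\ov\omega$ is integrable, with integral $\langle[\nu],\ov{[\omega]}\rangle$.
\end{theorem}

The next lemma is standard; compare \cite[\S3.7]{BD}.

\begin{lemma}\label{lem:qis}
The inclusion of $\Gamma(X(\CC),\A^\bullet_X(\log D)(-A))$ in $K^\bullet(B,A)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For a divisor $E$ supported on $D$, the complex $\A_X^\bullet(\log D)(E)$ is the Dolbeault resolution of $\Omega_X^\bullet(\log D)(E)$. Let $D_j\subset B$ have multiplicity $b\geq0$ in $E$. Locally, the Lie derivative along $z_j\partial/\partial z_j$ acts on
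\[
\Omega_X^\bullet(\log D)(E+D_j)\big/\Omega_X^\bullet(\log D)(E)
\]
as multiplication by $-(b+1)$. It is null-homotopic by Cartan's formula, so the quotient is acyclic. Start from $E=-A$ and pass to the limit.
\end{proof}

\subsection{Hermitian tubes}
Assume that the $\mu_j$ are Hermitian, and write $\mu^s=\prod_j\mu_j^{s_j}$.

\begin{lemma}\label{lem:pv}
Let $\Theta$ be a $2n$-form which is a finite sum of products $\nu\wedge\ov\omega$, with $\nu\in K^\bullet(B,A)$ and $\omega\in K^\bullet(A,B)$ not necessarily closed. Then $\zeta(s,\Theta)=\int\mu^s\,\Theta$ extends holomorphically to the region $\Rea s_j>-1$, and
\[
\int_{X_\eps}\Theta=\zeta(0,\Theta)+O(\eps_1^2+\cdots+\eps_M^2)\ .
\]
\end{lemma}

\begin{proof}
By a smooth partition of unity, we may assume that $\Theta$ is supported near a point which lies on $D_1,\ldots,D_m$ and on no other component. Take holomorphic coordinates $z_1,\ldots,z_m$ and $w\in\CC^{n-m}$ there, with $D_j=\{z_j=0\}$. For $j\leq m$ write $\mu_j=h_j^2|z_j|^2$ with $h_j>0$ smooth. Put $v_j=h_jz_j$ if $D_j\subset B$, and $v_j=h_j\ov z_j$ if $D_j\subset A$. Near the point, $(v,w)$ is a system of smooth coordinates in which $\mu_j=|v_j|^2$. The density of $\Theta$ is $\phi(v,w)(v_1\cdots v_m)^{-N}$, for some $N$ and some smooth $\phi$ with compact support.

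Consider the smooth function
\[
\widehat\phi(t,w)=\int_{[0,2\pi]^m}\phi(t_1e^{i\theta_1},\ldots,t_me^{i\theta_m},w)\,e^{-iN(\theta_1+\cdots+\theta_m)}\,d\theta\ .
\]
At $t_j=0$, the $l$th derivative of $\phi$ in $t_j$ is a trigonometric polynomial in $\theta_j$ of degree at most $l$. Hence $\widehat\phi$ vanishes to order $N$ along each hyperplane $t_j=0$. Taylor's formula in each variable gives
\[
|\widehat\phi(t,w)|\leq C\,\|\phi\|_{C^{mN}}\,|t_1\cdots t_m|^N\ .
\]
For small $\eps$, the integral over $X_\eps$ is the integral of the bounded function $\widehat\phi\,(t_1\cdots t_m)^{-N}$ against $\prod t_j\,dt_j$ and Lebesgue measure in $w$, over the region $t_j>\eps_j$. This proves convergence with the stated error.

The same computation applies to $\zeta(s,\Theta)$, after absorbing the smooth factor $\prod_{j>m}\mu_j^{s_j}$ into $\phi$. The measure becomes $\prod t_j^{2s_j+1}dt_j$, which gives the continuation and its value at $0$.
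\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubes} (1)]
Let $\nu\in K^\bullet(B,A)$ and $\omega\in K^\bullet(A,B)$ have degrees adding up to $2n-1$. For $\Rea s_j\gg0$, Stokes' theorem gives
\[
\zeta\big(s,d(\nu\wedge\ov\omega)\big)=-\sum_js_j\,\zeta\big(s,d\log\mu_j\wedge\nu\wedge\ov\omega\big)\ .
\]
We have $d\log\mu_j=\vartheta_j+\ov{\vartheta_j}$, where $\vartheta_j=\partial\log\mu_j$ is a section of $\A^1_X(\log D)$. Multiplication by $\vartheta_j$ preserves both complexes. Lemma \ref{lem:pv} therefore applies to every term, and $\zeta(0,d(\nu\wedge\ov\omega))=0$.

It follows that the pairing $\zeta(0,\nu\wedge\ov\omega)$ between closed forms of complementary degrees depends only on their classes. By Lemma \ref{lem:qis} we may evaluate it on logarithmic representatives, to which Theorem \ref{thm:BD} applies.
\end{proof}

\subsection{The shape of the tubes}
Let $\mu$ be a tube function for a component given locally by $z=0$, in holomorphic coordinates $(z,w)$. Put $c_p(w)=\partial_z^p\mu(0,w)/p!$, so that $c_0=c_1=0$.

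If all the $c_p$ vanish, then $\mu$ is Hermitian. Indeed, since $\mu$ is real, Taylor's formula then gives for every $N$ an expression
\[
\mu=|z|^2\phi+\sum_{a+b=N}z^a\ov z^b\phi_{ab}
\]
with $\phi,\phi_{ab}$ smooth. Thus $\mu/|z|^2$ is of class $C^{N-3}$ for every $N$. It is positive by the condition on the Hessian.

If $\mu$ is not Hermitian, there is therefore a chart and a least $p\geq2$ such that $c=c_p$ is not identically zero. Near $z=0$ we then have
\begin{equation}\label{eq:taylor}
\mu=\mu_0+2\Rea(c(w)z^p)+O(|z|^{p+1})\ ,
\end{equation}
where $\mu_0/|z|^2$ is smooth, with value $\alpha(w)>0$ at $z=0$.

\begin{proof}[Proof of Theorem \ref{thm:tubes} (2)]
Suppose that $\mu=\mu_j$ is not Hermitian. Exchanging the roles of $\nu$ and $\omega$ if necessary, assume that $D_j\subset B$. Work in a small polydisc which meets no other component, on which \eqref{eq:taylor} holds with $c$ nowhere zero, and on which $\mu_0$ agrees with a global Hermitian tube function.

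Choose monomials $\sigma,\tau$ in $dw,d\ov w$, of degrees $r-1$ and $2n-r-1$, such that $\sigma\wedge\ov\tau$ is a volume form in $w$. Set
\[
\nu=d\big(\kappa(z)\,\phi(w)\,\ov{c(w)}\,z^{1-p}\sigma\big)\ ,\qquad\omega=d(\psi z\tau)\ .
\]
Here $\kappa,\phi,\psi$ are smooth with compact support, $\kappa=1$ near $0$, $\phi\geq0$ is not identically zero, and $\psi=1$ near the support of $\kappa\phi$. These forms are exact in $K^\bullet(B,A)$ and $K^\bullet(A,B)$. By part (1), the integral of $\nu\wedge\ov\omega$ over $\{\mu_0>\eps^2\}$ tends to $0$.

Let $R$ and $R_0$ be the radii of the tubes $\mu<\eps^2$ and $\mu_0<\eps^2$ above $w$, in the direction $\arg z=\theta$. Up to a non-zero constant, the integrals over the complements of the two tubes differ by
\begin{equation}\label{eq:difference}
\int\phi(w)\int_0^{2\pi}\ov c\,e^{-ip\theta}\Big(\int_R^{R_0}t^{1-p}\,dt\Big)\,d\theta\dm(w)\ .
\end{equation}
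Put $x=\Rea(ce^{ip\theta})/\alpha$. If $p=2$, then $(R_0/R)^2\to1+2x$, so the innermost integral tends to $\frac12\log(1+2x)$. If $p\geq3$, then \eqref{eq:taylor} gives $R_0-R=xR^{p-1}+O(\eps^p)$, so it tends to $x$. In both cases the convergence is uniform and the limit has the sign of $x$. Since $\Rea(\ov ce^{-ip\theta})=\alpha x$, the real part of \eqref{eq:difference} has a positive limit. The integral over $X_\eps$ therefore does not tend to $0$, although $\s([\nu],[\omega])=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubes} (3)]
Near $D_j$ the squared distance $\mu$ is smooth and satisfies $|d\mu|^2=4\mu$. As the metric is Hermitian, this reads
\[
\sum_{a,b} g^{a\ov b}\,\partial_a\mu\,\ov\partial_b\mu=\mu\ ,
\]
with smooth coefficients, where $z$ is the first coordinate. The quadratic part of $\mu$ is $\alpha(w)|z|^2$, with $\alpha g^{1\ov1}=1$ on $z=0$.

Suppose that \eqref{eq:taylor} holds with $c\not\equiv0$, so that $p\geq3$. Expand formally in $z,\ov z$ and set $\ov z=0$. Then $\mu$, $\partial_z\mu$ and $\partial_{\ov z}\mu$ begin with $cz^p$, $pcz^{p-1}$ and $\alpha z$, and the other first derivatives are $O(z^p)$. The coefficients of $z^p$ in the equation give $pc=c$, a contradiction.
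\end{proof}

\subsection{Convergent integrals}

\begin{proposition}\label{prop:conv}
We have $\Iv_n(k)\subset\Sv_n(k)$. Moreover, if $\nu,\omega$ are rational top forms such that $\nu\wedge\ov\omega$ is integrable, then so is $(\log|u|^2)^l\,\nu\wedge\ov\omega$, for any $l\geq0$ and any invertible rational function $u$.
\end{proposition}

\begin{proof}
We may assume that $X$ is irreducible and that $\nu,\omega\neq0$. By resolution of singularities, we may take $X$ smooth and projective, with the divisors of $\nu,\omega,u$ supported on a simple normal crossing divisor. In polar coordinates, integrability means that $\ord_E\nu+\ord_E\omega\geq-1$ for each component $E$. This gives the second claim.

It also shows that the reduced polar divisors $B$ of $\nu$ and $A$ of $\omega$ have no common component. Thus $(X,A,B)$ satisfies $(\star)$, and $\nu,\omega$ define relative de Rham classes over $k$. Now apply Theorem \ref{thm:tubes} (1).
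\end{proof}

An integrable rational function $f$ of one variable has simple poles and is $O(w^{-3})$ at infinity. Since $\int_{|w|<T}(w-p)^{-1}\dm=-\ov p$ for $T>|p|$, partial fractions give
\begin{equation}\label{eq:onevar}
\int_\CC f\dm=-\sum_p\ov p\,\Res_pf\ .
\end{equation}
The function $\beta(w)=1/((1-w)(1+w^2))$ has residues $-\frac12$ at $1$ and $\frac{1\mp i}{4}$ at $\pm i$, so its integral is $1$. In particular $\Iv_n(k)\subset\Iv_{n+1}(k)$. By rescaling, we obtain for $h\in\CC^\times$
\begin{equation}\label{eq:beta}
\int_\CC h^{-1}\beta(w/h)\dm=\ov h\ ,\qquad\int_\CC|h^{-1}\beta(w/h)|\dm=|h|\int_\CC|\beta|\dm\ .
\end{equation}

\section{Algebraic partitions of unity}\label{sec:partition}

A \emph{cut-off} is a smooth function $\rho:\CC\to\CC$ with compact support such that
\begin{equation}\label{eq:cutoff}
\rho(z)+\rho(1/z)=1\qquad\text{for }z\neq0\ .
\end{equation}
We first construct a limit of cut-offs which is a linear combination of phases. We then build a partition of unity from a single cut-off.

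\subsection{The ring of phases}
Let $\Sigma=\{0,\infty,1,i,-i\}$. This set is stable under inversion and conjugation, and is not contained in a circle of $\PP^1(\CC)$. Let $R$ be the $\QQ(i)$-span of the functions $g/\ov g$, where $g\in\QQ(i)(z)^\times$ has its zeros and poles in $\Sigma$. It is a ring of bounded smooth functions on $\PP^1(\CC)\backslash\Sigma$. It carries the involution $\Psi^*(z)=\ov{\Psi(\ov z)}$, which conjugates all the coefficients.

For $p\in\Sigma$, let $h_p\in\QQ(i)(z)$ be a function of degree one with its pole at $p$, and define an ideal
\[
I_p=\{\Psi\in R\ :\ h_p\Psi\in R\}\ .
\]
It does not depend on the choice of $h_p$. Its elements tend to $0$ at $p$.

\begin{lemma}\label{lem:comax}
For distinct $p,q\in\Sigma$ we have $I_p+I_q=R$.
\end{lemma}

\begin{proof}
Choose a coordinate $x$ over $\QQ(i)$ with $x(p)=0$ and $x(q)=\infty$. Put $t_c=(x-c)/(\ov x-\ov c)$. If $c$ is the coordinate of one of the three other points of $\Sigma$, then $t_0$ and $t_c$ are units of $R$, and
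\[
x\,(t_0-t_c)=t_0\,(c-\ov c\,t_c)\ .
\]
Hence $t_0-t_c\in I_q$ and $c-\ov c\,t_c\in I_p$, so that $t_0\equiv c/\ov c$ modulo $I_p+I_q$. The three numbers $c/\ov c$ are not all equal, because $\Sigma$ does not lie on a circle. Thus $I_p+I_q$ contains a non-zero constant.
\end{proof}

\begin{proposition}\label{prop:rho}
For each $N\geq1$ there exist $\rho_\infty\in R$ and a sequence of cut-offs $\rho_1,\rho_2,\ldots$ with the following property. For all integers $a,b,c,d\geq0$ with $a+b\leq N$ and $c+d\leq N$, the function
\[
z^c\,\ov z^{\,d}\,\partial_z^a\partial_{\ov z}^b\rho_\infty
\]
lies in $R$, is fixed by $*$, and is the uniform limit of the functions $z^c\ov z^{\,d}\partial_z^a\partial_{\ov z}^b\rho_m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:comax} and the Chinese remainder theorem, there is $\phi\in R$ with
\[
\phi\equiv1\bmod I_0\ ,\qquad\phi\equiv0\bmod I_\infty\ ,\qquad\phi\equiv\tfrac12\bmod I_p\quad(p=1,\pm i)\ .
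\]
These conditions are preserved by the commuting involutions $\phi\mapsto\phi^*$ and $\phi\mapsto1-\phi(1/z)$. By averaging, we may assume that $\phi$ is fixed by both.

Let $Q\in\QQ[x]$ be the polynomial with $Q(0)=0$ and $Q(1)=1$ whose derivative is proportional to $\big(x(1-x)(1-2x)^2\big)^{3N}$. It satisfies $Q(1-x)=1-Q(x)$. Put $\rho_\infty=Q(\phi)$. This function satisfies \eqref{eq:cutoff}, is fixed by $*$, and lies in $I_\infty^{3N+1}$.

Let $J=\bigcap_pI_p$. The logarithmic derivatives of $g/\ov g$ in $z$ and $\ov z$ are linear combinations of the functions $1/(z-p)$ and $1/(\ov z-\ov p)$, for finite $p\in\Sigma$. For each $p$ these two functions differ by a unit of $R$. Hence
\[
J\,\partial_zR+J\,\partial_{\ov z}R\subset R\ .
\]
By the Leibniz rule, $\partial_z$ and $\partial_{\ov z}$ send $J^m$ into $J^{m-2}$ for $m\geq2$. Since $\phi(1-\phi)(1-2\phi)^2\in J$, the first derivatives of $\rho_\infty$ lie in $J^{3N-1}$. Its derivatives of orders $1,\ldots,N$ therefore lie in $J^{N}$. As $z^c\ov z^{\,d}I_\infty^N\subset R$ for $c+d\leq N$, this proves membership in $R$. Invariance follows because $*$ fixes $z,\ov z$ and commutes with $\partial_z,\partial_{\ov z}$.

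The function $\rho_\infty$ extends continuously to $\CC$, and its derivatives of orders $1,\ldots,N$ tend to $0$ on $\Sigma$. It is thus of class $C^N$ on $\CC$, and the $N$-jet of $1-\rho_\infty$ at $0$ vanishes. By \eqref{eq:cutoff}, it is of class $C^N$ on $\PP^1(\CC)$, with vanishing $N$-jet at $\infty$. Truncating near $0$ and $\infty$ and mollifying, we write it as a limit in $C^N(\PP^1(\CC))$ of smooth functions $\rho_m$ equal to $1$ near $0$ and to $0$ near $\infty$. Replacing $\rho_m(z)$ by $\frac12(\rho_m(z)+1-\rho_m(1/z))$ makes them cut-offs.

In the coordinate $y=1/z$, a derivative of $\rho_m-\rho_\infty$ of order $l\leq N$ is bounded on $|y|\leq1$ by $C\|\rho_m-\rho_\infty\|_{C^N}|y|^{N-l}$. Since $\partial_z=-y^2\partial_y$, the uniform convergence follows.
\end{proof}

\subsection{A partition of unity from one cut-off}
In the rest of this section, $X$ is a connected smooth projective variety of dimension $n\geq1$ over $k$, and $D$ is a simple normal crossing divisor. A \emph{chart} is a non-empty affine open $V\subset X$ with an \'etale map $z=(z_1,\ldots,z_n):V\to\Aff^n_k$, such that each component of $D$ which meets $V$ is cut out on $V$ by one of the $z_j$. Charts cover $X$, and a non-empty affine open subset of a chart is a chart. We write $dz=dz_1\wedge\cdots\wedge dz_n$.

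A \emph{generating family} for $V$ is a finite family $(f_e)$ of generators of the $k$-algebra $\Or(V)$ such that $f_e^5\neq f_e$ for all $e$. Repetitions are allowed. Each $f_e$ then avoids $\Sigma$ on a dense open subset of $V$.

\begin{lemma}\label{lem:partition}
There are finitely many charts $V_\alpha$, with generating families $(f_{\alpha,e})_e$, such that for every cut-off $\rho$ the functions
\[
\chi_\alpha=\prod_e\rho(f_{\alpha,e})
\]
have compact support in $V_\alpha(\CC)$ and, when extended by zero, satisfy $\sum_\alpha\chi_\alpha=1$ on $X(\CC)$.
\end{lemma}

\begin{proof}
Choose a very ample line bundle. Some power of it has finitely many non-zero sections with no common zero, each of which vanishes outside a chart. Multiply them by a basis of sections of the bundle. We obtain a closed embedding $(x_0:\cdots:x_q)$ of $X$ such that each open set $\{x_j\neq0\}$ is a chart. After multiplying the $x_j$ by suitable integers, we have $x_j^4\neq x_l^4$ for $j\neq l$.

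On the open set where no $x_j$ vanishes, expand the product
\[
1=\prod_{j<l}\big(\rho(x_l/x_j)+\rho(x_j/x_l)\big)\ .
\]
The terms correspond to orientations of the complete graph on $\{0,\ldots,q\}$, where an arrow $j\to l$ contributes $\rho(x_l/x_j)$. The strongly connected components of an orientation are totally ordered. So there is a unique non-empty strongly connected set $S$ of vertices such that all arrows between $S$ and its complement point out of $S$.

Group the terms according to the pair $\alpha$ consisting of $S$ and the orientation inside $S$. The sum over the orientations of the complement is $1$. We obtain $1=\sum_\alpha\chi_\alpha$, where the $f_{\alpha,e}$ are the functions $x_l/x_j$ for the arrows $j\to l$ with $j\in S$.

Let $V_\alpha=\bigcap_{j\in S}\{x_j\neq0\}$. Its coordinate ring is generated by all the $x_l/x_j$ with $j\in S$. Each of these is a product of the $f_{\alpha,e}$ along a directed path from $j$ to $l$. Thus $(f_{\alpha,e})_e$ is a generating family. It defines a closed embedding in affine space, so $\chi_\alpha$ has compact support in $V_\alpha(\CC)$. The identity extends to $X(\CC)$ by continuity.
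\end{proof}

\subsection{From cut-offs to algebraic integrals}

\begin{definition}
A \emph{test function} on a chart $V$ is a finite sum of expressions
\[
g\,\ov h\,\prod_e\big(\partial^{a_e}\ov\partial^{\,b_e}\rho\big)(f_e)
\]
in an indeterminate cut-off $\rho$. Here $g,h\in\Or(V)$, the family $(f_e)$ is a generating family, and $\partial,\ov\partial$ denote the derivatives of a function of one complex variable.
\end{definition}

For each cut-off, a test function is smooth with compact support in $V(\CC)$. By the chain rule, test functions are stable under $\partial/\partial z_j$ and $\partial/\partial\ov z_j$.

\begin{proposition}\label{prop:key}
Let $u\in k(X)^\times$ and $L\geq0$. Consider a finite sum of integrals
\begin{equation}\label{eq:test}
(2\pi i)^{-n}\int_{V(\CC)}\Phi\ (\log|u|^2)^l\ z^a\,\ov z^{\,b}\,dz\wedge d\ov z\ ,
\end{equation}
where $(V,z)$ is a chart, $\Phi$ is a test function on $V$, $0\leq l\leq L$, and $a,b\in\ZZ^n$ satisfy $a_j+b_j\geq-1$ for all $j$. Suppose that the value $\mathsf v$ of this sum is the same for all cut-offs. Then $\mathsf v\in\Iv_{n+L}(k)$.

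If $L=0$, then $\mathsf v$ is also a finite sum of absolutely convergent integrals \eqref{eq:basic} on $X$ itself, with forms defined over $k(i)$.
\end{proposition}

\begin{proof}
By absorbing powers of the $z_j$ into $\Phi$, we may assume that $a_j+b_j=-1$ for all $j$. Multiply $\Phi$ by $\prod_j(z_j^3-1)$, and replace the form in \eqref{eq:test} by
\[
\Theta=\frac{z^a\,dz}{\prod_j(z_j^3-1)}\wedge\ov{z^b\,dz}\ .
\]
The function $\prod_j|z_j^4-z_j|^{-1}$ is integrable on $\CC^n$, and the fibres of $z:V(\CC)\to\CC^n$ have bounded cardinality. Hence $\Theta$ is integrable on the whole of $V(\CC)$. So is $(\log|u|^2)^l\Theta$, by Proposition \ref{prop:conv}.

Express the coefficients $g,h$ of $\Phi$ as polynomials in the $f_e$. Then $\Phi$ becomes a finite sum of terms
\begin{equation}\label{eq:terms}
\kappa\,\ov{\kappa'}\,\prod_e\Psi_e(f_e)\ ,\qquad\Psi_e(t)=t^{c_e}\,\ov t^{\,d_e}\,\big(\partial^{a_e}\ov\partial^{\,b_e}\rho\big)(t)\ ,
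\end{equation}
with $\kappa,\kappa'\in k$. Choose $N$ larger than all the $a_e+b_e$ and $c_e+d_e$ which occur in any of the integrals. Substitute the cut-offs $\rho_m$ of Proposition \ref{prop:rho} and let $m\to\infty$. By uniform convergence, the sum still equals $\mathsf v$ when $\rho=\rho_\infty$.

For this choice each $\Psi_e$ lies in $R$. By \eqref{eq:phase}, we obtain a finite sum
\begin{equation}\label{eq:sum}
\Phi\,\Theta=\sum_j\nu_j\wedge\ov{\omega_j}\ ,
\end{equation}
where $\nu_j,\omega_j$ are rational forms over $k(i)$, and each $|\nu_j\wedge\ov{\omega_j}|$ is a constant multiple of $|\Theta|$. This proves the last assertion.

Suppose that $i\notin k$, and let $\tau$ be the non-trivial automorphism of $k(i)/k$. Applying $\tau$ to all the $\nu_j$ and $\omega_j$ has the effect of replacing each $\Psi_e$ in \eqref{eq:terms} by $\Psi_e^*=\Psi_e$. It therefore leaves the sum \eqref{eq:sum} unchanged. Each new term again has absolute value a constant multiple of $|\Theta|$. Now regard $X\times_kk(i)$ as a variety over $k$. Its complex points form two copies of $X(\CC)$, carrying the forms $\nu_j,\omega_j$ and their images under $\tau$. Passing to this variety doubles the integrals, and makes the forms defined over $k$.

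It remains to remove the logarithms. For $x\in\CC^\times$ we have \cite[\S6.3]{BD}
\begin{equation}\label{eq:log}
\log|x|^2=\frac1{2\pi i}\int_\CC\frac{(x-1)\,dw}{(w-x)(w-1)}\wedge\frac{d\ov w}{\ov w}\ .
\end{equation}
The integral of the absolute value is invariant under $x\mapsto1/x$. For $|x|\leq1$ it is at most a constant times $|x-1|\big(1+\big|\log|x|\big|+\big|\log|x-1|\big|\big)$. It is thus $O\big(1+\big|\log|x|\big|\big)$ on $\CC^\times$. Substitute \eqref{eq:log}, with $x=u$, for each of the $l$ logarithms. Each term becomes an absolutely convergent integral \eqref{eq:basic} in dimension $n+l$, up to sign. We conclude since $\Iv_{n+l}(k)\subset\Iv_{n+L}(k)$.
\end{proof}

\section{Single-valued periods as convergent integrals}\label{sec:proofs}

\subsection{Arbitrary de Rham classes}\label{sec:cech}
We prove Theorem \ref{thm:all}, together with the inclusion $\Sv_n(k)\subset\Iv_n(k)$. Since $\Iv_n(k)$ increases with $n$, it is enough to consider a connected $X$ of dimension $n$. The case $n=0$ is immediate, so let $n\geq1$.

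The group $H^r_\dR(X\backslash B\rel A)$ is the hypercohomology of the algebraic complex $\Omega^\bullet_{X/k}(\log D)(-A)$. Represent $\xi$ by a \v Cech cocycle $(\xi_{\alpha_0\ldots\alpha_p})$ for the affine cover of Lemma \ref{lem:partition}, where the indices run through all ordered tuples. We convert it into a smooth form by a version of the collating formula \cite[\S9]{BT}. For a cochain $c$ with values in $\A_X^\bullet(\log D)(-A)$, put
\[
W(c)=\sum_p\ \sum_{\alpha_0,\ldots,\alpha_p}\chi_{\alpha_0}\,d\chi_{\alpha_1}\wedge\cdots\wedge d\chi_{\alpha_p}\wedge c_{\alpha_0\ldots\alpha_p}\ .
\]
The relations $\sum\chi_\alpha=1$ and $\sum d\chi_\alpha=0$ give $dW(c)=W(\delta c+(-1)^pdc)$ for $c$ of \v Cech degree $p$. They also show that $W$ is a left inverse to the restriction of global sections, which is a quasi-isomorphism because the sheaves are fine. Hence $\nu=W(\xi)$ is a closed global section of $\A^r_X(\log D)(-A)$ representing $\xi$.

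Construct a representative $\omega$ of $\eta$ in the same way, using the partition of unity $(\ov{\chi_\alpha})$. By Theorem \ref{thm:BD}, for every cut-off we have
\[
\s(\xi,\eta)=(2\pi i)^{-n}\int_{X(\CC)}\nu\wedge\ov\omega\ .
\]
The integrand is a finite sum of terms
\[
\chi_{\alpha_0}\,d\chi_{\alpha_1}\wedge\cdots\wedge d\chi_{\alpha_p}\wedge\xi_{\alpha_0\ldots\alpha_p}\wedge\chi_{\alpha'_0}\,d\chi_{\alpha'_1}\wedge\cdots\wedge d\chi_{\alpha'_q}\wedge\ov{\eta_{\alpha'_0\ldots\alpha'_q}}\ .
\]
Such a term is supported in the intersection $V$ of the charts which occur in it. This is a chart, and the union of their generating families is a generating family for $V$.

Let $z_A$ and $z_B$ be the products of the coordinates on $V$ which define components of $A$ and of $B$. The forms $z_B\,\xi_{\alpha_0\ldots\alpha_p}$ and $z_A\,\eta_{\alpha'_0\ldots\alpha'_q}$ are regular on $V$. By the chain rule, the term therefore equals
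\[
\Phi\,\frac{dz\wedge d\ov z}{z_B\,\ov z_A}
\]
for a test function $\Phi$. No coordinate divides both $z_A$ and $z_B$, so Proposition \ref{prop:key} applies with $L=0$. This proves both statements. \qed

\subsection{Integrable sums}
A sum of products $\nu_j\wedge\ov{\omega_j}$ can be integrable although its terms are not. This produces no new numbers.

\begin{proposition}\label{prop:sums}
Let $X$ be a variety of dimension $n$ over $k$. Let $\Theta=\sum_j\nu_j\wedge\ov{\omega_j}$ be a finite sum, where $\nu_j,\omega_j$ are rational $n$-forms over $k$. If $\Theta$ is integrable, then $(2\pi i)^{-n}\int_{X(\CC)}\Theta$ lies in $\Iv_n(k)$.
\end{proposition}

\begin{proof}
We may assume that $n\geq1$, that $X$ is smooth and projective, and that all the forms are regular outside a simple normal crossing divisor $D$. Let $E\supset k$ be a finite Galois extension of $\QQ$ over which the geometric components of $X$ and $D$ are defined. Replace $X$ by $X\times_kE$, regarded as a variety over $k$. This multiplies the integral by $[E:k]$. Treating the connected components separately, we may suppose that $X$ and the components of $D$ are geometrically irreducible over $E$.

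Let $(V,z)$ be a chart, in which the components of $D$ that meet $V$ are given by $z_1,\ldots,z_m$. We claim that on $V$ the form $\Theta$ is a finite sum of terms
\begin{equation}\label{eq:claim}
g\,\ov h\,z^a\,\ov z^{\,b}\,dz\wedge d\ov z\ ,\qquad g,h\in\Or(V)\ ,\quad a_j+b_j\geq-1\ \text{ for all } j\ .
\end{equation}
Granting this, we write $\Theta=\sum_\alpha\chi_\alpha\Theta$ and conclude by Proposition \ref{prop:key}.

Put $Y=V\times_\QQ V$. It has an \'etale map $(z,z')$ to $\Aff^{2n}_\QQ$. Let $\iota:V(\CC)\to Y(\CC)$ be the map $x\mapsto(x,\ov x)$, so that $\iota^*(g\otimes h)=g\ov h$. For some $N\geq1$ and $F\in\Or(Y)$ we have
\[
\Theta=\iota^*F\cdot|z_1\cdots z_m|^{-2N}\,dz\wedge d\ov z\ .
\]
We may take $F=0$ on the connected components of $Y$ which the image of $\iota$ does not meet.

Let $Y_0$ be one of the other components, and fix $j\leq m$. Since $E/\QQ$ is Galois, $Y_0$ is the product over $E$ of $V$ and a conjugate of $V$. Hence $Z=\{z_j=z'_j=0\}\cap Y_0$ is smooth and irreducible. Some connected component of $V(\CC)$ is mapped to $Y_0(\CC)$ by $\iota$. It contains a point $x$ which lies on $z_j=0$ and on no other component of $D$.

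Near $\iota(x)$, expand
\[
F=\sum_{p,q\geq0}F_{pq}(w,w')\,z_j^p\,(z'_j)^q\ ,
\]
where $w,w'$ are the remaining coordinates. Integrability forces $F_{pq}(w,\ov w)=0$ for $p+q\leq2N-2$. Otherwise the homogeneous part of lowest degree $d\leq2N-2$ would give the divergent radial integral $\int_0t^{d-2N+1}dt$ for an open set of values of $(\arg z_j,w)$. Since the $F_{pq}$ are holomorphic, they vanish identically for $p+q\leq2N-2$.

The derivatives of $F$ in $z_j,z'_j$ of order at most $2N-2$ thus vanish on a non-empty open subset of $Z(\CC)$, and hence on $Z$. This holds for every $Y_0$, so
\[
F\in\bigcap_{j\leq m}(z_j,z'_j)^{2N-1}=\prod_{j\leq m}(z_j,z'_j)^{2N-1}\ .
\]
The equality holds for these monomial ideals in $\QQ[z,z']$, and passes to $\Or(Y)$ by flatness. This gives \eqref{eq:claim}.
\end{proof}

\subsection{Rational functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:conv} and \S\ref{sec:cech} give $\Sv_n(k)=\Iv_n(k)$. For the second equality, note that $(2\pi i)^{-n}dz\wedge d\ov z=\pm\,d\mathsf m$ on $\CC^n$.

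Consider a convergent integral \eqref{eq:basic}. Since $\Lv_{n+1}(k)$ is a vector space, we may assume that $X$ is irreducible and $\omega\neq0$. After shrinking $X$, there is a finite \'etale map $z$ onto an open subset of $\Aff^n_k$. Write $\nu=g\,dz$ and $\omega=h\,dz$. By \eqref{eq:beta}, the function $gh^{-1}\beta(w/h)$ is integrable on $X(\CC)\times\CC$ for the pullback of $d\mathsf m$, and its integral is \eqref{eq:basic} up to sign. Summing over the fibres of $z$ gives the integrable rational function
\[
f=\operatorname{Tr}_{k(X)(w)/k(z,w)}\big(gh^{-1}\beta(w/h)\big)\ \in\ k(z_1,\ldots,z_n,w)\ ,
\]
with the same integral. Thus $\Iv_n(k)\subset\Lv_{n+1}(k)$.

Conversely, let $f\in k(z_1,\ldots,z_n,w)$ be integrable. By Fubini's theorem, $f(z,\cdot)$ is integrable for almost every $z$, and in particular for some $z$ with algebraically independent coordinates. As a function of $w$ over $k(z)$, it therefore has simple poles and vanishes at infinity. Choose a finite \'etale cover $X$ of a dense open subset of $\Aff^n_k$, of degree $d$, over which
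\[
f=\sum_j\frac{g_j}{w-h_j}\ ,\qquad g_j,h_j\in\Or(X)\ .
\]
By \eqref{eq:onevar}, the integrable function $z\mapsto\int f(z,w)\dm(w)$ pulls back to $-\sum_jg_j\ov{h_j}$. Hence
\[
\int_{\CC^{n+1}}f\dm=\pm\frac1d\,(2\pi i)^{-n}\int_{X(\CC)}\sum_j(g_j\,dz)\wedge\ov{(h_j\,dz)}\ ,
\]
which lies in $\Iv_n(k)$ by Proposition \ref{prop:sums}.
\end{proof}

\subsection{Laurent coefficients}

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
We may assume that $X$ is connected. Insert the partition of unity of Lemma \ref{lem:partition}. On $V_\alpha$, let $z_1,\ldots,z_m$ define the components of $D$, and write
\[
u=u_0\,z^c\ ,\qquad\nu=g\,z^{-b}dz\ ,\qquad\omega=h\,z^{-a}dz\ ,\qquad\mu_1\cdots\mu_M=\psi\,|z_1\cdots z_m|^2\ .
\]
Here $u_0$ is a unit, $g,h$ are regular, $\psi$ is smooth and positive, and $b_j,a_j\geq0$ are the orders of the poles. By hypothesis, $c_j\neq0$ whenever $a_jb_j\neq0$. Put $\lambda_j=\lambda+c_js$.

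The continuation is the usual integration by parts (compare \cite[\S2]{Len}). If $b_j\geq1$, we use
\[
|z_j|^{2\lambda_j}\,z_j^{-b_j}\,\ov z_j^{\,-a_j}=\frac{\partial_{z_j}^{\,b_j-1}\,\partial_{\ov z_j}^{\,a_j}\big(|z_j|^{2\lambda_j}/z_j\big)}{\prod_{p=1}^{b_j-1}(\lambda_j-p)\ \prod_{p=0}^{a_j-1}(\lambda_j-p)}\ .
\]
If $b_j=0<a_j$, we use the same identity with $(z_j,b_j)$ and $(\ov z_j,a_j)$ exchanged. For $\Rea\lambda\gg0$, move all the derivatives onto the compactly supported smooth function $\chi_\alpha\,\psi^\lambda|u_0|^{2s}g\ov h$. The resulting integral is holomorphic where $\Rea\lambda_j>-\frac12$ for all $j$.

A denominator vanishes at $(\lambda,s)=(0,0)$ only if $a_jb_j\neq0$, and then only through the factor $\lambda+c_js$. For small $s\neq0$ we may therefore set $\lambda=0$, at which point $\psi$ disappears. We find
\[
Z(s)=\sum_\alpha C_\alpha(s)\,(2\pi i)^{-n}\int_{V_\alpha(\CC)}\Phi_\alpha(s)\,|u|^{2s}\,\frac{dz\wedge d\ov z}{\prod_{b_j>0}z_j\ \prod_{b_j=0<a_j}\ov z_j}\ .
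\]
Here $C_\alpha\in\QQ(s)$ has a pole of order at most $n$ at $0$, and $\Phi_\alpha(s)$ is a polynomial in $s$ whose coefficients are test functions.

Expand $|u|^{2s}$ in powers of $s$. The coefficient of $s^l$ in $Z(s)$ is a finite sum of integrals \eqref{eq:test}, each with at most $n+l$ logarithms. It does not depend on the cut-off, since $Z(s)$ does not. By Proposition \ref{prop:key}, it lies in $\Iv_{2n+l}(k)=\Sv_{2n+l}(k)$.
\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Logarithms and zeta values}\label{sec:exlog}
Formula \eqref{eq:log} can be written
\[
\log|x|^2=\int_\CC\frac{(1-x)\dm}{(z-1)(z-x)\,\ov z}\ .
\]
Applying \eqref{eq:beta} with $h=1/z$, and taking $x=2$, gives the formula for $\log4$ in the introduction.

In the same way, the integrals of \cite[\S6.5]{BD} express each single-valued multiple zeta value of weight $n$ as the integral of an explicit rational function over $\CC^{n+1}$. The single-valued version of $\zeta(3)$ is $2\zeta(3)$ \cite{Bro}. With $p=(1-t_1)t_2t_3$ we obtain
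\[
2\zeta(3)=\int_{\CC^4}\frac{p\dm}{t_1(t_2-t_1)(t_3-t_2)(1-t_3)(1-pw)(1+p^2w^2)}\ .
\]

\subsection{An elliptic curve}
Let $E$ be the elliptic curve $y^2=4x^3-g_2x-g_3$, and let $\omega=dx/y$. The class of $x\omega$ does not lie in $F^1$. The number $\s([x\omega],[\omega])$ is one of the single-valued periods which are expressed in \cite[\S6.2]{BD} through the non-holomorphic Eisenstein series of weight two. The form $x\omega\wedge\ov\omega$ is not integrable, but here convergent integrals can be found by hand.

Suppose that $g_3\neq0$, and that the points $(1,\pm y_1)$ of $E$ have $y_1\neq0$. We have
\[
d(y/x)=2x\omega+\frac{g_2x+2g_3}{2x^2}\,\omega\ ,\qquad\omega':=\frac{x\,\omega}{x-1}=\omega+\frac{\omega}{x-1}\ .
\]
Apply Stokes' theorem to $d(y/x)\wedge\ov{\omega'}$ outside small round discs centred at the poles. In the limit only the points $(1,\pm y_1)$ contribute, and they give $4\pi i\,y_1/\ov{y_1}$ in total. Expanding the product and using Theorem \ref{thm:tubes} (1), we obtain
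\[
\s([x\omega],[\omega])=\frac{y_1}{\ov{y_1}}-\frac1{2\pi i}\int_{E(\CC)}x\omega\wedge\ov{\Big(\frac{\omega}{x-1}\Big)}-\frac1{2\pi i}\int_{E(\CC)}\frac{g_2x+2g_3}{4x^2}\,\omega\wedge\ov{\omega'}\ .
\]
In each integral the orders of the two forms add up to at least $-1$ at every point, so both converge absolutely.

\end{document}
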